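\documentclass{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
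\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}

\title{Fujita's Very Ampleness Conjecture for $\PP^1$-Bundles over Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Fujita's very ampleness conjecture for the threefold $X=\PP_S(\calE)$, where $S$ is any smooth complex projective surface and $\calE$ is any vector bundle of rank two on $S$. More generally, $\omega_X\otimes\calL_1\otimes\dots\otimes\calL_m$ is $k$-very ample for all ample line bundles $\calL_i$ as soon as $m\geq k+4$. This bound is optimal for every $k$.
\end{abstract}

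\maketitle

\section{Introduction}

This note settles Fujita's very ampleness conjecture, in its mixed and higher-order forms, for all threefolds that are projective bundles over a surface. Nothing is assumed about the surface, the bundle or the polarization. Fujita's prediction \cite{Fuj87} is the following.

\begin{conjecture}\label{conj:Fujita}
Let $\calL$ be an ample line bundle on a smooth complex projective $n$-fold $X$. Then $\omega_X\otimes\calL^{\otimes m}$ is
\begin{enumerate}
\item globally generated for $m\geq n+1$, and
\item very ample for $m\geq n+2$.
\end{enumerate}
\end{conjecture}

For threefolds, part (1) is due to Ein and Lazarsfeld \cite{EL93}. In arbitrary dimension, Han \cite{Han26} obtained a linear bound, and a proof of (1) has been announced by OpenAI \cite{OAI26}. Part (2) holds for surfaces by Reider's theorem \cite{Rei88} and is open from dimension three on. The general theorems of Demailly \cite{Dem93} and Siu \cite{Siu96} need a second factor of $\omega_X$. For $\omega_X\otimes\calL^{\otimes m}$ itself, we know of no bound on $m$ that is valid for all threefolds.

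\medskip

Our starting point is a theorem of Dao \cite{Dao26}, who proved the mixed form of (2) for projective bundles over curves, following work of Butler \cite{But94} and of Chen, K\"uronya, Mustopa and Stix \cite{CKMS24}. That proof depends on the base being a curve, where ampleness and the vanishing of cohomology can both be read from slopes. Over a surface neither can. Very ampleness criteria for rank two bundles on certain ruled surfaces were given by Alzati and Besana \cite{AB09}.

The closest approach to ours is that of Bayer, Bertram, Macr\`i and Toda \cite{BBMT14}. They encode a failure of very ampleness in a complex $\calQ$ with two cohomology sheaves. They show that the inequality for $\ch_3$ conjectured in \cite{BMT14} would make $\omega_X\otimes\calL^{\otimes 6}$ very ample on a threefold, and $\omega_X\otimes\calL^{\otimes 5}$ under a parity condition. However, Schmidt \cite{Sch17} showed that this inequality fails on the blow-up of $\PP^3$ at a point, which is a $\PP^1$-bundle over $\PP^2$.

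We borrow the complex $\calQ$ from \cite{BBMT14}, and the idea of tilting from \cite{BMT14}, but we do not use their conjectural inequality. The new ingredients are the two lemmas of Section~\ref{ss:lemmas}. The first uses the ruling to bound the length of a non-separated subscheme from below by a telescoping sum of \emph{second} Chern characters. The objects in that sum are adapted to a nef class pulled back from $S$, and the second lemma moves this class to the given polarization. Bogomolov's inequality then bounds each term.

\subsection{Main Theorem}

All varieties are defined over $\CC$. A line bundle $\calL$ on $X$ \emph{separates} a finite subscheme $Z$ if $H^0(X,\calL)\to H^0(Z,\calL|_Z)$ is onto. It is \emph{$k$-very ample} if it separates all subschemes of length at most $k+1$. Thus $0$-very ample means globally generated, and $1$-very ample means very ample.

\begin{theorem}\label{thm:main}
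Let $S$ be a smooth connected projective surface, $\calE$ a vector bundle of rank two on $S$, and $X=\PP_S(\calE)$. Let $k\geq0$, and let $\calL_1,\dots,\calL_m$ be ample line bundles on $X$ with $m\geq k+4$. Then
\[
\omega_X\otimes\calL_1\otimes\dots\otimes\calL_m
\]
is $k$-very ample. In particular it is very ample for $m\geq5$, and Conjecture~\ref{conj:Fujita} holds for $X$.
\end{theorem}

We deduce this from a numerical criterion.

\begin{theorem}\label{thm:numerical}
Let $X$ be as above, $N$ an ample divisor on $X$, and $m\geq4$ an integer. Assume that
\[
N^{\dim V}\cdot V\geq m^{\dim V}
\]
for every subvariety $V\subseteq X$ of positive dimension. Then $H^1(X,\calI_Z\otimes\omega_X(N))=0$ for every finite subscheme $Z$ of length at most $m-3$.
\end{theorem}

\begin{remark}
The bound $m\geq k+4$ is optimal for every $k$. Let $C$ be a curve of genus two and $p\in C$. The symmetric product $X=C^{(3)}$ is the projectivization of a rank two bundle on $\Pic^3(C)$, and $\calL=\calO_X(p+C^{(2)})$ is ample. On the curve $2p+C\cong C$, the bundle $\calL$ restricts to $\calO_C(p)$. Applying adjunction twice shows that $\omega_X\otimes\calL^{\otimes(k+3)}$ restricts to $\omega_C((k+1)p)$. By the residue theorem, this does not separate $(k+1)p$.

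Nor can very ampleness be replaced by normal generation. Caucci and Park \cite[Section 3]{CP26} construct a threefold $X=\PP_S(\calE)$ and an ample $\calL$ for which $\omega_X\otimes\calL^{\otimes5}$ is not normally generated.
\end{remark}

\begin{remark}
We do not prove Conjecture~\ref{conj:Fujita} for all threefolds, nor for bundles of higher rank over a surface. The ruling is needed only for Lemma~\ref{lem:telescope}.
\end{remark}

\subsection{Notation and preliminaries}

Let $\pi:X=\PP_S(\calE)\to S$ be the bundle of rank one quotients, so that $\pi_*\calO_X(i)=\Sym^i\calE$ for $i\geq0$ and $\omega_{X/S}=\pi^*\det\calE\otimes\calO_X(-2)$. We write $\calH^j$ for the cohomology sheaves of a complex. For $G\in D^b(S)$ and an integer $i$, put
\[
\Phi_i(G):=\pi^*G\otimes\calO_X(-i),\qquad
\Psi_i(G):=\pi^*(G\otimes\det\calE)\otimes\calO_X(-i-1).
\]
Both functors are exact on sheaves and preserve torsion-freeness. The next statement is the relative Beilinson resolution \cite{Orl92}.

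\begin{proposition}\label{prop:Beilinson}
For every $\calF\in D^b(X)$ and every integer $i$ there is an exact triangle
\[
\Psi_i\bigl(R\pi_*(\calF(i-1))\bigr)\longrightarrow\Phi_i\bigl(R\pi_*(\calF(i))\bigr)\longrightarrow\calF .
\]
\end{proposition}

\begin{proof}
The diagonal of $X\times_SX$ is a divisor with ideal sheaf $\det\calE\otimes\calO(-1,-1)$. Apply the three integral functors given by its structure sequence to $\calF(i)$, and twist by $\calO_X(-i)$.
\end{proof}

If $\beta$ is a $\QQ$-divisor class, $\calF\langle\beta\rangle$ denotes the formal twist of $\calF$, with Chern character $e^\beta\ch(\calF)$. The $\QQ$-twisted bundle $\calE\langle b\rangle$ is ample if $c_1(\calO_X(1))+\pi^*b$ is ample. In that case its determinant and its positive symmetric powers are ample \cite[Sections 6.1 and 6.2]{Laz04}.

For an ample $\QQ$-class $H$ on $S$, the $H$-slope is $H\cdot\ch_1/\rank$. On $X$ we will fix an ample $\QQ$-class $L$. For a nef $\QQ$-class $P$ with $P^2\cdot L>0$, set
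\[
\mu_P:=P\cdot L\cdot\ch_1/\rank .
\]
The \emph{slopes} of a torsion-free sheaf are the slopes of its Harder--Narasimhan factors. Formal twists shift all slopes by the same amount and do not affect semistability.

\begin{proposition}\label{prop:standard}
With this notation:
\begin{enumerate}
\item If $\calG$ is a $\mu_P$-semistable torsion-free $\QQ$-twisted sheaf of rank $\rho$ on $X$, then
\[
2\rho\,L\cdot\ch_2(\calG)\ \leq\ L\cdot\ch_1(\calG)^2\ \leq\ \frac{(P\cdot L\cdot\ch_1(\calG))^2}{P^2\cdot L}.
\]
\item If $G$ is an $H$-semistable torsion-free sheaf on $S$, then $\pi^*G$ is $\mu_{\pi^*H}$-semistable.
\end{enumerate}
\end{proposition}

\begin{proof}
The first inequality in (1) is Bogomolov's, which is valid for nef polarizations by \cite[Theorem 3.2]{Lan04} and is invariant under twisting. The second is the Hodge index theorem on a smooth surface in a multiple of $L$.

For (2), let $\calG'\subseteq\pi^*G$ be a nonzero subsheaf. Take a general curve $C$ in a large multiple of $H$, a general surface $D$ in a large multiple of $L$, and put $C'=\pi^{-1}(C)\cap D$. By the Mehta--Ramanathan theorem, $G|_C$ is semistable. So is its pullback under the finite map of smooth connected curves $C'\to C$ \cite[Theorem 7.2.1 and Lemma 3.2.2]{HL10}. The sheaf $\calG'$ is locally free near $C'$, and $\calG'|_{C'}$ is a subsheaf of that pullback. Hence $\mu_{\pi^*H}(\calG')\leq\mu_{\pi^*H}(\pi^*G)$.
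\end{proof}

\section{Proof of Main Theorem}

Fix $N$ and $m$ as in Theorem~\ref{thm:numerical}, and put $L:=N/m$ and $s:=L^3$. Then
\begin{equation}\label{eq:degrees}
s\geq1,\qquad L^2\cdot D\geq1,\qquad L\cdot C\geq1
\end{equation}
for all nonzero effective divisors $D$ and all curves $C$ on $X$.

Fix also a finite subscheme $Z$ with $H^1(X,\calI_Z\otimes\omega_X(N))\neq0$. We must show that $\length Z>m-3$. Serre duality gives a nonzero class $e\in\Ext^2(\calI_Z,\calO_X(-N))$, and hence an exact triangle
\begin{equation}\label{eq:Q}
\calO_X(-N)[1]\longrightarrow\calQ\longrightarrow\calI_Z\xrightarrow{\ e\ }\calO_X(-N)[2].
\end{equation}
A line bundle on $X$ has depth three at every closed point. So for a finite set $W$, the group $\Ext^2_W(\calI_Z,\calO_X(-N))$ with supports in $W$ vanishes. It follows that
\begin{equation}\label{eq:nonsplit}
e|_{X\setminus W}\neq0\quad\text{for every finite set }W\subset X.
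\end{equation}

For a rational number $t$ with $0<t<m$, and $\calF\in D^b(X)$, write
\[
d_{P,t}(\calF):=P\cdot L\cdot\ch_1(\calF\langle tL\rangle),\qquad
\nu_t(\calF):=L\cdot\ch_2(\calF\langle tL\rangle).
\]
Both are additive in exact triangles and vanish on sheaves with finite support.

\begin{definition}\label{def:decomposition}
A \textbf{$(P,t)$-decomposition} is an exact triangle $\calA\to\calQ\to\calB$ in which $\calA$ and $\calB$ have cohomology only in degrees $-1$ and $0$, and
\begin{enumerate}
\item[(a)] every torsion-free quotient of $\calH^0(\calA)$ has $d_{P,t}\geq0$;
\item[(b)] $\calH^{-1}(\calB)$ is torsion-free, and all its subsheaves have $d_{P,t}\leq0$.
\end{enumerate}
Its \textbf{defect} is $\nu_t(\calO_X)-\nu_t(\calA)$.
\end{definition}

Apart from the treatment of slope zero, these are the short exact sequences with middle term $\calQ$ in a tilt of the category of coherent sheaves, as in \cite{BMT14}.

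\subsection{Two Lemmas}\label{ss:lemmas}

Let $M$ be the degree of $N$ on a fibre of $\pi$. By hypothesis $M\geq m$. Put
\[
h:=\frac mM\leq1,\qquad \zeta:=\frac NM=hL,\qquad H:=\pi_*(\zeta^2),\qquad
t_i:=\Bigl(i+\frac12\Bigr)h\quad(0\leq i\leq M-1).
\]
The class $\zeta$ has degree one on the fibres, so $\zeta=c_1(\calO_X(1))+\pi^*b$ for a $\QQ$-class $b$ on $S$. The $\QQ$-twisted bundle $\calE\langle b\rangle$ is ample. Hence so is its determinant, which is $c_1(\calE)+2b=H$.

\begin{lemma}\label{lem:telescope}
For $0\leq i\leq M-1$ there are $(\pi^*H,t_i)$-decompositions whose defects $\gamma_i$ satisfy
\[
h\sum_{i=0}^{M-1}\gamma_i\leq\length Z .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Chern characters.} Put $\beta_i:=ib+H/2$ and $\varepsilon:=(\zeta-\pi^*H)/2$. The definition of $H$ says that
\begin{equation}\label{eq:key}
\zeta\cdot\varepsilon\cdot\pi^*\alpha=0\quad\text{for every divisor class $\alpha$ on $S$.}
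\end{equation}
We have $t_iL=(i+\frac12)\zeta$, $c_1(\calO_X(1))=\zeta-\pi^*b$ and $c_1(\calE)=H-2b$. Therefore, for $G\in D^b(S)$,
\[
\ch\bigl(\Phi_i(G)\langle t_iL\rangle\bigr)=e^{\varepsilon}\,\pi^*\ch(G\langle\beta_i\rangle),\qquad
\ch\bigl(\Psi_i(G)\langle t_iL\rangle\bigr)=e^{-\varepsilon}\,\pi^*\ch(G\langle\beta_{i-1}\rangle).
\]
Define
\[
w_i(G):=\ch_2(G\langle\beta_i\rangle)+\tfrac12(\zeta\cdot\varepsilon^2)\rank G .
\]
By \eqref{eq:key}, the terms linear in $\varepsilon$ contribute neither to $d_{\pi^*H,t_i}$ nor to $\nu_{t_i}$. Thus
\begin{align}
h\,d_{\pi^*H,t_i}(\Phi_i(G))&=H\cdot\ch_1(G\langle\beta_i\rangle),&
h\,d_{\pi^*H,t_i}(\Psi_i(G))&=H\cdot\ch_1(G\langle\beta_{i-1}\rangle),\label{eq:ch1}\\
h\,\nu_{t_i}(\Phi_i(G))&=w_i(G),&
h\,\nu_{t_i}(\Psi_i(G))&=w_{i-1}(G).\label{eq:ch2}
\end{align}

\emph{Step 2: direct images.} For $-1\leq i\leq M-1$ let
\[
R_i:=R\pi_*(\calQ(i)),\qquad \calM_i:=\calH^0(R_i).
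\]
The line bundle $\calO_X(-N)(i)$ has negative degree on the fibres. So by \eqref{eq:Q}, the complex $R_i$ has no cohomology in negative degrees, and there is an exact sequence
\[
0\to R^1\pi_*\bigl(\calO_X(-N)(i)\bigr)\to\calM_i\to\pi_*(\calI_Z(i))\to0 .
\]
Let $A_i\subseteq\calM_i$ be the subsheaf that contains the torsion of $\calM_i$ and, modulo torsion, is the part of positive $H$-slope in the Harder--Narasimhan filtration of $\calM_i\langle\beta_i\rangle$. Thus $A_i\langle\beta_i\rangle$ modulo torsion has all slopes $>0$, while $(\calM_i/A_i)\langle\beta_i\rangle$ is torsion-free with all slopes $\leq0$. Let $B_i$ be the cone of $A_i\to R_i$. It has no cohomology in negative degrees, and $\calH^0(B_i)=\calM_i/A_i$.

We compute $A_i$ at the two ends. The $\QQ$-twisted bundle
\[
(\Sym^{M-1}\calE)\langle\beta_{M-1}\rangle=\Sym^{M-1}(\calE\langle b\rangle)\langle H/2\rangle
\]
is ample, so its slopes are positive. By relative duality, $\calM_{-1}\langle\beta_{-1}\rangle$ is its dual. At the other end, $\calM_{M-1}=\pi_*(\calI_Z(M-1))$ is a subsheaf of $\Sym^{M-1}\calE$ of colength at most $\length Z$. Hence
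\begin{equation}\label{eq:ends}
A_{-1}=0,\qquad A_{M-1}=\pi_*(\calI_Z(M-1)).
\end{equation}

\emph{Step 3: the decompositions.} Fix $0\leq i\leq M-1$, and measure slopes on $X$ by $\mu_{\pi^*H}$ after twisting by $t_iL$. By \eqref{eq:ch1} and Proposition~\ref{prop:standard}(2):
\begin{itemize}
\item modulo torsion, $\Psi_i(A_{i-1})$ and $\Phi_i(A_i)$ have all slopes $>0$;
\item $\Psi_i(\calM_{i-1}/A_{i-1})$ and $\Phi_i(\calM_i/A_i)$ are torsion-free with all slopes $\leq0$.
\end{itemize}
In particular,
\[
\Hom\bigl(\Psi_i(A_{i-1}),\Phi_i(B_i)\bigr)=\Hom\bigl(\Psi_i(A_{i-1}),\Phi_i(\calM_i/A_i)\bigr)=0 .
\]
Proposition~\ref{prop:Beilinson} gives a triangle $\Psi_i(R_{i-1})\to\Phi_i(R_i)\to\calQ$. By the vanishing just shown, the composite $\Psi_i(A_{i-1})\to\Phi_i(R_i)$ lifts to $\Phi_i(A_i)$. The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD82} completes the resulting square to a diagram whose rows and columns are exact triangles:
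\[
\begin{array}{ccccc}
\Psi_i(A_{i-1})&\longrightarrow&\Phi_i(A_i)&\longrightarrow&\calA\\
\downarrow&&\downarrow&&\downarrow\\
\Psi_i(R_{i-1})&\longrightarrow&\Phi_i(R_i)&\longrightarrow&\calQ\\
\downarrow&&\downarrow&&\downarrow\\
\Psi_i(B_{i-1})&\longrightarrow&\Phi_i(B_i)&\longrightarrow&\calB.
\end{array}
\]
By the top row, $\calA$ has cohomology only in degrees $-1$ and $0$, and $\calH^0(\calA)$ is a quotient of $\Phi_i(A_i)$. By the bottom row, $\calH^j(\calB)=0$ for $j<-1$, and $\calH^{-1}(\calB)$ is a subsheaf of $\Psi_i(\calM_{i-1}/A_{i-1})$. By the right column, $\calH^j(\calB)=0$ for $j>0$. So the right column is a $(\pi^*H,t_i)$-decomposition.

\emph{Step 4: summation.} Let $V_i:=R\pi_*\calO_X(i)$. Apply \eqref{eq:ch2} to the top row, and to the triangle of Proposition~\ref{prop:Beilinson} for $\calF=\calO_X$. This gives
\[
h\gamma_i=\bigl(w_i(V_i)-w_i(A_i)\bigr)-\bigl(w_{i-1}(V_{i-1})-w_{i-1}(A_{i-1})\bigr).
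\]
The sum over $i$ telescopes. Since $V_{-1}=0$, it follows from \eqref{eq:ends} that the sum is the colength of $\pi_*(\calI_Z(M-1))$ in $\Sym^{M-1}\calE$. This is at most $\length Z$.
\end{proof}

The inequalities \eqref{eq:degrees} concern $L$ and not $\pi^*H$, so we now change the polarization.

\begin{lemma}\label{lem:move}
If there is a $(\pi^*H,t)$-decomposition with defect $\gamma$, then there is an $(L,t)$-decomposition with defect at most $\gamma$.
\end{lemma}

\begin{proof}
For rational $y\in[0,1]$ put $P_y:=(1-y)\pi^*H+yL$ and $d_y:=d_{P_y,t}$. Each $P_y$ is nef with $P_y^2\cdot L>0$. We prove the assertion more generally for a $(P_u,t)$-decomposition $\calA\to\calQ\to\calB$, where $u\in[0,1]$ is any rational number. The proof is by induction on
\[
\rank\calH^0(\calA)+\rank\calH^{-1}(\calB).
\]

Call a sheaf \emph{bad} if it is a torsion-free quotient of $\calH^0(\calA)$ with $d_1<0$, or a subsheaf of $\calH^{-1}(\calB)$ with $d_1>0$. If there is no bad sheaf, the triangle is already an $(L,t)$-decomposition.

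For a bad sheaf $\calG$, the affine function $y\mapsto d_y(\calG)$ has a rational zero $y(\calG)\in[u,1)$. This zero is an increasing function of $|d_u(\calG)|/|d_1(\calG)|$. The numbers $d_u(\calG)$ and $d_1(\calG)$ have bounded denominators. Moreover $|d_1(\calG)|$ is bounded, because the degrees of the subsheaves of a fixed torsion-free sheaf are bounded above. So $y(\calG)$ attains a minimum $y_0$ over the bad sheaves. The triangle is then a $(P_{y_0},t)$-decomposition.

Choose a bad $\calG$ with $d_{y_0}(\calG)=0$. If $\calG$ is a subsheaf of $\calH^{-1}(\calB)$, replace it by its saturation; by (b), we still have $d_{y_0}(\calG)=0$. In either case, (a) or (b) shows that $\calG$ is $\mu_{P_{y_0}}$-semistable. Proposition~\ref{prop:standard}(1) now gives
\[
\nu_t(\calG)\leq0 .
\]
We construct a new $(P_{y_0},t)$-decomposition $\calA'\to\calQ\to\calB'$.

Suppose that $\calG$ is a quotient of $\calH^0(\calA)$. Complete $\calA\to\calG$ to a triangle $\calA'\to\calA\to\calG$, and let $\calB'$ be the cone of $\calA'\to\calQ$. The octahedral axiom gives a triangle $\calG\to\calB'\to\calB$. Thus
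\[
\calH^0(\calA')=\ker(\calH^0(\calA)\to\calG),\qquad\calH^{-1}(\calB')\subseteq\calH^{-1}(\calB).
\]

Suppose that $\calG$ is a subsheaf of $\calH^{-1}(\calB)$. Complete $\calG[1]\to\calB$ to a triangle $\calG[1]\to\calB\to\calB'$, and complete $\calQ\to\calB'$ to a triangle $\calA'\to\calQ\to\calB'$. The octahedral axiom gives a triangle $\calA\to\calA'\to\calG[1]$. Thus
\[
\calH^0(\calA)\twoheadrightarrow\calH^0(\calA'),\qquad\calH^{-1}(\calB')=\calH^{-1}(\calB)/\calG.
\]

In both cases $\calA'$ and $\calB'$ have cohomology only in degrees $-1$ and $0$. Conditions (a) and (b) persist because $d_{y_0}(\calG)=0$. We have $\nu_t(\calA')=\nu_t(\calA)-\nu_t(\calG)\geq\nu_t(\calA)$, so the defect has not increased. The sum of the two ranks has dropped, so the induction hypothesis applies.
\end{proof}

\subsection{A Numerical Estimate}

\begin{proposition}\label{prop:estimate}
The defect $\gamma$ of an $(L,t)$-decomposition satisfies
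\[
\gamma\geq\varphi(t):=\min\Bigl\{1,\ \frac{t^2}4,\ \frac{(m-t)^2}4\Bigr\}.
\]
\end{proposition}

\begin{proof}
Write $t':=m-t$, $d:=d_{L,t}$ and $\nu:=\nu_t$. Note that also $\varphi(t)\leq\min\{t/2,t'/2\}$. We have
\[
d(\calI_Z)=ts,\qquad\nu(\calI_Z)=\nu(\calO_X)=\tfrac12t^2s,\qquad
d(\calO_X(-N))=-t's,\qquad\nu(\calO_X(-N))=\tfrac12t'^2s.
\]
In this proof, slope means $d/(s\cdot\rank)$. By Proposition~\ref{prop:standard}(1), a semistable sheaf of rank $\rho$ and slope $x$ has $\nu\leq\rho x^2s/2$. Summing over the Harder--Narasimhan factors gives the following.

\smallskip
\noindent$(*)$ \emph{Let $\calF$ be torsion-free, with all slopes $\geq0$ or all slopes $\leq0$, and suppose $|d(\calF)|\leq cs$. Then $\nu(\calF)\leq c^2s/2$. Moreover, either $\nu(\calF)\leq c^2s/4$, or the largest absolute value $x$ of a slope exceeds $c/2$. In the latter case the corresponding factor has rank one and $\nu\leq x^2s/2$, and the other factors together have $\nu\leq(c-x)^2s/2$.}
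\smallskip

Put $\calV:=\calH^0(\calA)$ and $\calK:=\calH^{-1}(\calB)$. The cohomology sequence of the decomposition is
\begin{equation}\label{eq:long}
0\to\calH^{-1}(\calA)\to\calO_X(-N)\xrightarrow{\ \iota\ }\calK\to\calV\xrightarrow{\ q\ }\calI_Z\to\calH^0(\calB)\to0 .
\end{equation}
Since $\calK$ is torsion-free, $\iota$ is zero or injective. If $\iota=0$, then $\calV$ is torsion-free with $d(\calV)\leq ts$. So $\nu(\calV)\leq t^2s/2$ by $(*)$, and
\[
\gamma=\tfrac12t^2s-\nu(\calV)+\tfrac12t'^2s\geq\tfrac12t'^2\geq\varphi(t).
\]
Assume from now on that $\iota$ is injective. Then $\calA\cong\calV$, and \eqref{eq:long} gives
\begin{equation}\label{eq:gamma}
\gamma=\tfrac12t^2s-\nu(\calV)=\tfrac12t'^2s-\nu(\calK)+\nu(\calH^0(\calB)),
\qquad d(\calV)-d(\calK)\leq ts+t's .
\end{equation}
By the last inequality, one of the following two cases occurs.

\medskip
\emph{Case 1: $d(\calV)<ts$.} We first note that
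\begin{equation}\label{eq:kernel}
\nu(\calG)\leq0\quad\text{for every subsheaf $\calG\subseteq\ker q$ with $d(\calG)\geq0$.}
\end{equation}
Indeed, the preimage $\widetilde\calG\subseteq\calK$ of $\calG$ is an extension of $\calG$ by $\calO_X(-N)$. It has slopes $\leq0$ and $d(\widetilde\calG)\geq-t's$. Hence $\nu(\widetilde\calG)\leq t'^2s/2=\nu(\calO_X(-N))$ by $(*)$.

In particular, the torsion subsheaf $\calT\subseteq\calV$ has $\nu(\calT)\leq0$. Apply $(*)$ to $\calV/\calT$ with $c=t$. If $\nu(\calV/\calT)\leq t^2s/4$, then $\gamma\geq t^2/4$. Otherwise the first Harder--Narasimhan factor $\calG/\calT$ of $\calV/\calT$ has rank one and slope $x$, with $t/2<x<t$.

If $q(\calG)=0$, then \eqref{eq:kernel} gives $\nu(\calV)\leq(t-x)^2s/2\leq t^2s/8$, and again $\gamma\geq t^2/4$. If $q(\calG)\neq0$, then $(\calG/\calT)^{\vee\vee}\cong\calO_X(-D)$ for an effective divisor $D$. Here $L^2\cdot D=(t-x)s>0$, so $D\neq0$. By \eqref{eq:degrees},
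\[
\gamma\geq\tfrac12\bigl(t^2-x^2-(t-x)^2\bigr)s=x\,(L^2\cdot D)\geq t/2 .
\]

\medskip
\emph{Case 2: $-d(\calK)\leq t's$.} By $(*)$ we have $\nu(\calK)\leq t'^2s/2$, so \eqref{eq:gamma} gives $\gamma\geq\nu(\calH^0(\calB))$. If $q=0$, this says $\gamma\geq t^2s/2$. Otherwise the image of $q$ is the ideal sheaf $\calI_W$ of a proper closed subscheme $W$. Write $\calI_W=\calI_{W'}(-D)$, with $D$ an effective divisor and $\dim W'\leq1$, and let $C$ be the one-cycle of $W'$. Condition (a) gives $d(\calI_W)\geq0$, that is, $L^2\cdot D\leq ts$. By the Hodge index theorem,
\[
\nu(\calH^0(\calB))=t\,L^2\cdot D-\tfrac12L\cdot D^2+L\cdot C
\ \geq\ t\,L^2\cdot D-\frac{(L^2\cdot D)^2}{2s}+L\cdot C
\ \geq\ \tfrac t2\,L^2\cdot D+L\cdot C.
\]
If $\dim W\geq1$, this is at least $\min\{t/2,1\}$ by \eqref{eq:degrees}.

We may therefore assume that $W$ is finite, so that $\gamma=t'^2s/2-\nu(\calK)$. Apply $(*)$ to $\calK$ with $c=t'$. If $\nu(\calK)\leq t'^2s/4$, then $\gamma\geq t'^2/4$. Otherwise the last Harder--Narasimhan quotient $\calK\twoheadrightarrow\calG$ has rank one and slope $-x$, with $t'/2<x\leq t'$. Consider the composite $\calO_X(-N)\to\calK\to\calG$.

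Suppose that it is zero. Then $\calG$ is a quotient of $\ker q$, and pushing out gives a torsion-free quotient $\calV'$ of $\calV$ with
\[
0\to\calG\to\calV'\to\calI_W\to0 .
\]
The slopes of $\calV'$ are $\geq0$ by (a), and $d(\calV')\leq ts$. So $\nu(\calV')\leq t^2s/2=\nu(\calI_W)$ by $(*)$, that is, $\nu(\calG)\leq0$. Hence $\nu(\calK)\leq(t'-x)^2s/2\leq t'^2s/8$, and $\gamma\geq t'^2/4$.

Suppose that it is nonzero. Then $\calG^{\vee\vee}\cong\calO_X(-N+D')$ for an effective divisor $D'$ with $L^2\cdot D'=(t'-x)s$. If $D'\neq0$, then
\[
\gamma\geq\tfrac12\bigl(t'^2-x^2-(t'-x)^2\bigr)s=x\,(L^2\cdot D')\geq t'/2 .
\]
If $D'=0$, then $\calK\to\calG^{\vee\vee}$ provides a left inverse of $\iota$. Over $X\setminus W$ we have $\calB\cong\calK[1]$. So over that open set, the composite $\calQ\to\calK[1]\to\calO_X(-N)[1]$ splits the triangle \eqref{eq:Q}. This contradicts \eqref{eq:nonsplit}.
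\end{proof}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
Lemmas~\ref{lem:telescope} and~\ref{lem:move} and Proposition~\ref{prop:estimate} give
\[
\length Z\ \geq\ h\sum_{i=0}^{M-1}\varphi(t_i).
\]
Let $g(t):=\max\{0,1-t^2/4\}$, so that $\varphi(t)\geq1-g(t)-g(m-t)$. Since $hM=m$ and $m-t_i=t_{M-1-i}$, we obtain
\begin{equation}\label{eq:final}
\length Z\ \geq\ m-2h\sum_{i=0}^{M-1}g(t_i).
\end{equation}
The function $g(t)+t^2/4=\max\{1,t^2/4\}$ is convex, and $t_i$ is the midpoint of $[ih,(i+1)h]$. Hence
\[
h\,g(t_i)\leq\int_{ih}^{(i+1)h}g(t)\,dt+\frac{h^3}{48}.
\]
At most $2/h+1/2$ of the numbers $g(t_i)$ are nonzero, and $h\leq1$. Therefore
\[
h\sum_{i=0}^{M-1}g(t_i)\leq\int_0^2g(t)\,dt+\Bigl(\frac2h+\frac12\Bigr)\frac{h^3}{48}\leq\frac43+\frac5{96}<\frac32 .
\]
By \eqref{eq:final}, $\length Z>m-3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
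Choose $N$ with $\calO_X(N)\cong\calL_1\otimes\dots\otimes\calL_m$. For a subvariety $V$ of dimension $j\geq1$, the number $N^j\cdot V$ is a sum of $m^j$ positive integers, so Theorem~\ref{thm:numerical} applies. If $\length Z\leq k+1\leq m-3$, then $H^1(X,\calI_Z\otimes\omega_X(N))=0$. Hence $\omega_X(N)$ separates $Z$.
\end{proof}

\end{document}
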